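# A Higman embedding theorem for Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated recursively presented group is a Morse subgroup of a finitely presented group, in such a way that its Morse boundary is a union of connected components of the ambient Morse boundary. We give two applications. There is a finitely presented group with a Morse element that is neither virtually cyclic nor acylindrically hyperbolic. There is also a finitely presented group with a non-singleton Morse boundary component that is not the relative Morse boundary of its stabiliser. The second example answers a question of Karrer, Miraftab and Zbinden.

## 1. Introduction

A subset $Z$ of a finitely generated group $G$ is *Morse* if every quasi-geodesic with endpoints in $Z$ stays within a distance of $Z$ that depends only on its quasi-geodesic constants. An element is *Morse* if it generates an infinite, undistorted, Morse subgroup. The Morse boundary $\partial_*G$ [Co] is a quasi-isometry invariant built from Morse geodesic rays. For $A\subseteq G$, the *relative Morse boundary* $\Lambda(A)\subseteq\partial_*G$ consists of the classes of Morse rays that stay in a bounded neighbourhood of $A$.

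Karrer, Miraftab and Zbinden [KMZ] ask what algebraic information the Morse boundary carries. For finitely presented groups there are two natural hopes.

**Morse elements might force acylindrical hyperbolicity.** Every finitely generated acylindrically hyperbolic group has Morse elements [Si]. Olshanskii, Osin and Sapir [OOS] found groups with Morse elements that are neither virtually cyclic nor acylindrically hyperbolic. Abbott and Zbinden [AZ] recently found one that is also Morse local-to-global. These groups are obtained by imposing infinitely many relations. To our knowledge, no finitely presented example was known.

**Boundary components might come from subgroups.** For hyperbolic groups this follows from Dunwoody's accessibility theorem. A family of subsets is *point-convergent* if no sequence $C_n$ of distinct members contains points $x_n,y_n\in C_n$ converging to distinct limits. The main theorem of [KMZ] says that a non-singleton component $C$ of $\partial_*G$ with point-convergent orbit equals $\Lambda(\operatorname{Stab}C)$. Their Question 1.4 asks whether the non-singleton components are always point-convergent. Cordes, Karrer and Ruane [CKR] proved this for Morse accessible groups, which include all right-angled Coxeter groups. To our knowledge, no counterexample was known even among finitely generated groups.

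We show that both hopes fail. The main tool is an embedding theorem.

**Theorem A.** *Every finitely generated recursively presented group $K$ embeds in a finitely presented group $G$ so that:*

1. *$K$ is undistorted, Morse and malnormal in $G$;*
2. *$\Lambda(K)\cong\partial_*K$ is a union of connected components of $\partial_*G$, and the stabiliser of each of these components lies in $K$.*

**Theorem B.** *There is a finitely presented group that has a Morse element and is neither virtually cyclic nor acylindrically hyperbolic.*

This group has non-empty Morse boundary, and all its asymptotic cones have cut points [DMS].

**Theorem C.** *There are a finitely presented group $G$ and a connected component $C$ of $\partial_*G$, containing circles, such that $G\cdot C$ is not point-convergent and $C\ne\Lambda(\operatorname{Stab}C)$.*

This answers the general part of [KMZ, Question 1.4], and shows that the hypothesis of their main theorem cannot be removed. By [CKR], the group is not even quasi-isometric to a Morse accessible group. We do not address the part of that question about groups hyperbolic relative to abelian subgroups.

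Higman's embedding theorem [Hi] was refined to undistorted embeddings by Olshanskii [Ol]. Wagner [Wa] obtained undistorted malnormal embeddings, answering a question of Osin. The Morse property and part (2) of Theorem A are new. In particular, Morse subgroups of finitely presented groups need not be finitely presented.

We borrow from Wagner the idea of inserting "noise" between the letters of a relator. We need no machines, however, because we use the following result as a black box.

**Olshanskii's theorem** [Ol]. *Every finitely generated recursively presented group is an undistorted subgroup of a finitely presented group.*

## 2. Tools

Paths are edge paths in Cayley graphs, and $d$ is the word metric of the ambient group.

### Two criteria for the Morse property

A *$D$-detour* for $Z\subseteq G$ is a path with endpoints in $Z$ whose vertices, apart from the first $D$ and the last $D$, are at distance at least $D$ from $Z$.

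**Lemma 2.1.** *Suppose that for every $\varepsilon>0$ there are $D\ge1$ and $C$ such that the endpoints of every $D$-detour of length $\ell$ are at distance at most $\varepsilon\ell+C$. Then $Z$ is Morse.*

*Proof.* It suffices to consider, for each $\lambda\geq 1$, paths with endpoints in $Z$ in which every subpath of length $n$ has endpoints at distance at least $n/\lambda-\lambda$. Take $\varepsilon=1/(2\lambda)$. Consider a maximal subpath at distance at least $D$ from $Z$, of length $n$. Adding two geodesics of length $D$ turns it into a $D$-detour. Hence $n/\lambda-\lambda-2D\le\varepsilon(n+2D)+C$, which bounds $n$. ∎

For $A\subseteq G$, an *$A$-arc* is a path of positive length whose endpoints lie in $A$ and whose other vertices do not.

**Lemma 2.2.** *Let $Z\subseteq A\subseteq G$, and let $\pi:A\to Z$ be the identity on $Z$. Suppose there is $C$ such that:*

*(a) $d(\pi x,\pi y)\le C\sqrt\ell$ whenever $x,y$ are the endpoints of an $A$-arc of length $\ell$;*

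*(b) for every $L\ge1$ there is $D$ such that $d(\pi x,\pi y)\le C\sqrt L$ whenever $x,y\in A$, $d(x,y)\le L$ and $d(x,Z)\ge D$.*

*Then $Z$ is Morse.*

*Proof.* Fix $L$, and take $D$ from (b) applied to $2L$. Cut a $D$-detour of length $\ell$ into $A$-arcs, and call an arc *long* if its length exceeds $L$. Group consecutive remaining arcs into blocks, closing a block as soon as its length reaches $L$ or the next arc is long. Blocks have length at most $2L$. Each block but the last has length at least $L$ or precedes a long arc, so there are at most $\ell/L+1$ blocks.

The long arcs move $\pi$ by at most $C\ell/\sqrt L$ in total. A block starting at distance at least $D$ from $Z$ moves $\pi$ by at most $C\sqrt{2L}$. There are at most $2D$ other blocks, and each moves $\pi$ by at most $2CL$. So the endpoints of the detour are at distance at most $3C\ell/\sqrt L+C'(L)$. Apply Lemma 2.1. ∎

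### Amalgams and free products

A *star of groups* is obtained from a centre $A$ by amalgamating leaves $B_j$ along subgroups $E_j\le A$. For $x\notin A$, the path from $A$ to $xA$ in the Bass–Serre tree begins with an edge $aE_j$, where $a\in A$. We say that $x$ lies in the *branch over $aE_j$*. A *walk* is a sequence of elements in which each successive quotient $x_{i-1}^{-1}x_i$ lies in $A$ or in a leaf. The tree shows that:

> **(F1)** A walk can enter or leave the branch over $aE_j$ only through a point of $aE_j$.

A *branch projection* is a map $\rho$ onto $A$ that fixes $A$ pointwise and sends the whole branch over $aE_j$ to one chosen point of $aE_j$.

In a free product $A*U$, let $\sigma_A(p)$ be the first syllable of $p$ if that syllable lies in $A$, and $1$ otherwise. Right multiplication by $U$ does not change $\sigma_A(p)$. If $p\notin A$, neither does right multiplication by $A$.

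Write $p=\sigma_A(p)r$ and $p'=\sigma_A(p')r'$. If $\sigma_A(p)\neq\sigma_A(p')$, then $r^{-1}\cdot\sigma_A(p)^{-1}\sigma_A(p')\cdot r'$ is in normal form. Thus:

> **(F2)** If $\sigma_A(p)\ne\sigma_A(p')$, then $\sigma_A(p)^{-1}\sigma_A(p')$ is an $A$-syllable of $p^{-1}p'$. In this case $p^{-1}p'$ determines $p^{-1}\sigma_A(p)$ up to finitely many possibilities.

In a free group with a basis containing $b,c$, put $z_e=b^ecb^{-e}$ for $e\ge1$.

> **(F3)** The $z_e$ and the basis letters other than $b,c$ freely generate a subgroup. A reduced word in these generators that involves $z_e$ has length at least $e$ in the original basis.

Indeed, no letter $c^{\pm1}$ cancels, and the prefix before the letter coming from $z_e^{\pm1}$ has $b$-exponent sum $e$.

### Relative metrics

Let $H\le G$. An *$H$-path* is a sequence in $G$ in which each step $x\to y$ is either an edge of the Cayley graph or a *jump*. A jump is a step with $x^{-1}y\in H$ and $x\notin H$. For $h,h'\in H$, let $\hat d^{\,G}_H(h,h')$ be the least number of steps in an $H$-path from $h$ to $h'$. This is the relative metric of [DGO].

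## 3. The embedding

### Construction

Let $S$ be a finite non-empty set of letters generating $K$ and closed under inversion. Recursively enumerate all positive words of length at least $2$ that are trivial in $K$:
$$w_j=a_{j,1}\cdots a_{j,n_j}\qquad(j\ge1).$$
These words are defining relators for $K$. The second index is read modulo $n_j$.

Let $Q$ be free on $b,c$ and $y_a$ $(a\in S)$. Recursively choose pairwise distinct integers $e(j,i)\ge n_j^2$, and put
$$x_{j,i}=z_{e(j,i)},\qquad q_{j,i}=y_{a_{j,i}}^{-1}\,x_{j,i}^{-1}\,x_{j,i+1}.$$
In a reduced word in the $q_{j,i}$, no letter $x_{j,i}^{\pm1}$ cancels. So the $q_{j,i}$ freely generate a subgroup $E\le Q$. By (F3):

> **(3.1)** An element of $E$ of $Q$-length at most $L$ is a word in those $q_{j,i}$ with $n_j^2\le L$.

Define
$$M=\Big\langle\, Q,\ \tau_a\ (a\in S)\ \Big|\ \prod_{i=1}^{n_j}\tau_{a_{j,i}}q_{j,i}=1\ \ (j\ge1)\Big\rangle .$$
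Sending $\tau_a$ to $y_a$ makes each relator telescope, and so defines a retraction $M\to Q$. It maps generators to generators, so $Q$ embeds isometrically in $M$. Put $m_{j,i}=\prod_{k<i}\tau_{a_{j,k}}q_{j,k}\in M$.

Let $U=M\times Q$. Its elements
$$X_{j,i}=(m_{j,i},x_{j,i}),\qquad Y_a=(\tau_a,y_a)$$
freely generate a subgroup, as their second coordinates show. In $P=K*U$, put
$$g_{j,i}=Y_a^{-1}\,(a^{-1}X_{j,i}^{-1}a)\,X_{j,i+1},\qquad\text{where } a=a_{j,i}.$$
Killing $K$ sends $g_{j,i}$ to $(q_{j,i},q_{j,i})$. Hence $q_{j,i}\mapsto g_{j,i}$ embeds $E$ in $P$. Using a new copy of $Q$, form
$$R=P*_EQ .$$
This group is recursively presented. It is generated by $S$ and the generators of $U$ and $Q$.

There is a homomorphism $\theta:R\to M$ that kills $K$, is the first projection on $U$, and is the inclusion on $Q$. In $R$ we have
$$aY_a\,q_{j,i}=X_{j,i}^{-1}\,a\,X_{j,i+1}\qquad(a=a_{j,i}).\tag{3.2}$$
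The product of these elements over $i$ is $X_{j,1}^{-1}w_jX_{j,1}=1$. So $\tau_a\mapsto aY_a$, together with the identity on $Q$, defines a homomorphism $M\to R$. It is a section of $\theta$. From now on $M$ denotes its image, so that $\tau_a=aY_a$ and $\theta$ is a retraction.

Put
$$V_0=\langle U,\ a^{-1}Ua\ (a\in S)\rangle\le P,\qquad V=\langle V_0,Q\rangle\le R .$$
Both groups are finitely generated, and $E\le V_0$.

By Olshanskii's theorem, choose finitely presented groups $W_1\ge R$ and $W_2\ge M$, with $M$ undistorted in $W_2$. Let $B=W_1\times W_2\times\mathbb Z$, and embed $R$ in $B$ by $\iota(x)=(x,\theta(x),0)$. Take two copies $B_1,B_2$ of $B$, and use $\iota$ to form
$$G=B_1*_VR*_MB_2 .$$
Let $\Sigma$ be the union of the finite generating sets of $R$, $B_1$ and $B_2$.

The map $\iota$ and the identifications $B_i=B$ define a homomorphism $G\to B$. Hence each $B_i$ is a retract of $G$. Also, $\theta$ extends to a homomorphism $G\to W_2$ that kills $K$. Since $M$ is undistorted in $W_2$, there is $C_0$ such that:

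> **(3.3)** If $m\in M$ is a product of $\ell$ elements of $\Sigma^{\pm1}\cup K$, then $|m|_M\le C_0\ell$.

**Lemma 3.1.** *The group $G$ is finitely presented, $K$ is malnormal in $G$, and $K\subseteq B_1B_2B_1$.*

*Proof.* On the generators $\Sigma$, impose the relations of $B_1$ and $B_2$. Also identify each of the finitely many generators of $V$ and of $M$, written as above in the generators of $R$, with its image in $B_1$ or $B_2$. These finitely many relations imply all relations among the generators of $V$, and all relations among the generators of $M$.

It remains to derive the relations of $R$. The relations of $U$ and the relations $q_{j,i}=g_{j,i}$ are, up to free reduction, relations among the generators of $V$. They give (3.2). The relators of $M$ then give $w_j=1$. So $G$ is finitely presented.

If a malnormal subgroup of the centre $A$ of a star meets all $A$-conjugates of the edge groups trivially, then it is malnormal in the star. This is because its non-trivial elements fix only one vertex of the tree. Now $K$ is malnormal in $P$. The groups $E\le V$ lie in the kernel of the retraction $R\to K$ that kills $U$ and $Q$. The group $M$ meets conjugates of $K$ trivially, because $\theta$ kills $K$. So $K$ is malnormal in $R$, and then in $G$.

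Finally, every $k\in K$ is represented by a prefix $a_{j,1}\cdots a_{j,i-1}$ of some $w_j$. By (3.2), $k=X_{j,1}m_{j,i}X_{j,i}^{-1}\in UMU\subseteq B_1B_2B_1$. ∎

### Projecting to $K$

Let $\rho:R\to P$ be a branch projection, and put $\pi=\sigma_K\circ\rho:R\to K$. This map is the identity on $K$.

**Lemma 3.2.** *Let $x\in R$.*

1. *If $x\notin K$ and $k\in K$, then $\pi(xk)=\pi(x)$.*
2. *If $v\in V$, then $d_K(\pi x,\pi(xv))\le2$.*
3. *If $m\in M$, then $d_K(\pi x,\pi(xm))\le6\sqrt{|m|_M}$.*
4. *For every finite $\Phi\subseteq R$ there is a finite $\Phi'\subseteq R$ such that $d_K(\pi x,\pi(xg))\le4$ for all $g\in\Phi$ and all $x\notin K\Phi'$.*

*Proof.* (1) Either $x\in P\setminus K$, or $x$ and $xk$ lie in the same branch.

(2) Write $v$ as a product of elements of $V_0\cup Q$. By (F1) and $E\le V_0$, we get $\rho(xv)\in\rho(x)V_0$. The group $V_0$ is the free product of the conjugates $k^{-1}Uk$ with $|k|_K\le1$. So all $K$-syllables of its elements have length at most $2$. Apply (F2).

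For (3) and (4), we use the following observation about a walk from $x$ to $y$. If it misses $P$, then $\pi x=\pi y$. Otherwise, let $p,p'$ be its first and last points in $P$. By (F1), $p\in\rho(x)E$ and $p'\in\rho(y)E$. Hence, by (2),
$$d_K(\pi x,\pi y)\le4+d_K(\pi p,\pi p').\tag{3.4}$$

(3) Let $L=|m|_M\ge1$, and use the walk given by a shortest word for $m$. Consecutive visits to $P$ differ either by some $\tau_a^{\pm1}$ or by an element of $E$ represented by a subword. Such an element has $M$-length, and hence $Q$-length, at most $L$. By (3.1) and (3.2), $p^{-1}p'$ lies in
$$M_L=\big\langle\, aY_a\ (a\in S),\ \ X_{j,i}^{-1}a_{j,i}X_{j,i+1}\ (n_j^2\le L)\,\big\rangle\le P .$$
By (F2) and (3.4), it suffices to show that $K$-syllables of elements of $M_L$ have length at most $\max(2,\sqrt L)$.

Build a labelled graph with base vertex $o$ as follows.

- For each $a\in S$, attach at $o$ a circuit of two edges, labelled $a$ and $Y_a$.
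- For each $j$ with $n_j^2\le L$, take a new circuit labelled $w_j$. For each $i$, add an edge labelled $X_{j,i}$ from the initial vertex of its edge $a_{j,i}$ to $o$.

Every element of $M_L$ is read on a loop at $o$. Choose such a loop with the fewest $U$-edges.

Each label $X_{j,i}$ or $Y_a$ occurs on only one edge. Suppose two successive $U$-edges of the loop have inverse labels, and the $K$-path between them has trivial value. Then that path is closed, and we can delete it together with the two edges. This contradicts minimality.

The $X_{j,i}$ and $Y_a$ are free generators. So we obtain the normal form in $K*U$ by evaluating the maximal $K$-paths and dropping those with trivial value. Each $K$-path lies either in a tree of diameter at most $2$, or in a circuit of length at most $\sqrt L$ whose label is trivial in $K$. This gives the required bound.

(4) Fix a word for each $g\in\Phi$, and use the corresponding walk. Then $x^{-1}p$ and $p^{-1}p'$ range over finite sets. If $\pi p\ne\pi p'$, then by (F2) so does $\pi(p)^{-1}x$. Let $\Phi'$ be the set of its possible values, and apply (3.4). ∎

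**Proposition 3.3.** *The subgroup $K$ is undistorted and Morse in $G$. Moreover, there is $C_1$ such that $\hat d^{\,K}_H\le C_1\hat d^{\,G}_H$ for every subgroup $H\le K$.*

*Proof.* Consider a path or an $H$-path in $G$. Let $x,y$ be consecutive visits to $R$, at $\ell$ steps apart. By (F1), either $x^{-1}y\in V\cup M$, or $x\to y$ is a single step by a letter of $S^{\pm1}$ or by an element of $H$. Lemma 3.2 and (3.3) give a constant $C_1\ge1$, independent of $H$, such that
$$d_K(\pi x,\pi y)\le C_1\sqrt\ell$$
unless $x\to y$ is a jump inside $K$.

For ordinary paths, this shows that $K$ is undistorted. It also gives condition (a) of Lemma 2.2, with $A=R$ and $Z=K$. Condition (b) follows from Lemma 3.2(4), taking $\Phi$ to be the intersection of $R$ with a ball in $G$. So $K$ is Morse.

Given an $H$-path between points of $H$, apply $\pi$ to its visits to $R$. Keep the jumps inside $K$, and join all other consecutive images by geodesics of $K$. The result is an $H$-path in $K$ that is at most $C_1$ times as long. ∎

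This proves Theorem A(1). Part (2) is proved in Section 5.

## 4. Proof of Theorem B

### Making generators long

We use a variant of the Higman–Neumann–Neumann embedding. Let $J$ have a recursive presentation whose generators are a finite set $S_0$ and a sequence $k_1,k_2,\dots$. Some $k_i$ may be trivial.

Let $T=F(b,c)\times\mathbb Z$. Let $T'$ be a copy of $T$, with $z_i'$ corresponding to $z_i=b^icb^{-i}$. The elements $k_iz_i$ freely generate a subgroup $E^\sharp$ of $J*T$. Identifying $k_iz_i$ with $z_i'$, put
$$J^\sharp=(J*T)*_{E^\sharp}T' .$$
This group is recursively presented. It is generated by $S_0$ and the generators of $T$ and $T'$. Killing $J$ and identifying $T$ with $T'$ gives a retraction onto either of these two groups.

**Lemma 4.1.** *Suppose $e\in E^\sharp$ is a product of $\ell$ factors, each a generator of $J^\sharp$, the inverse of one, or an element of $J$. Then $e$ is a word in the $k_iz_i$ with $i\le\ell$. Each $J$-syllable of $e$ is a product of at most two letters $k_i^{\pm1}$ with $i\le\ell$.*

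*Proof.* For the first statement, retract to $T$ and use (F3). In a reduced word in the $k_iz_i$, the letters $z_i^{\pm1}$ form a reduced word and so do not cancel. They cut the word into pieces with at most two letters $k_i^{\pm1}$ each. ∎

### An expanding self-embedding

Recursively list all finite presentations, each one infinitely often. Let $J$ be the free product of the groups in the list. Let $k_1,k_2,\dots$ be their generators in order, and take $S_0=\emptyset$. Apply Section 3 to $K=J^\sharp$. This gives a finitely presented group $G=\langle\Sigma\rangle$ and a constant $C_1$.

Fix a finite presentation of $G$ on $\Sigma$, and put $L=4C_1$. This presentation occurs infinitely often in the list. So one of the listed factors $H$ of $J=H*J'$ has this presentation and has all its generators of index greater than $L$. Let
$$\varphi:G\to H\le K\le G$$
be the resulting isomorphism.

**Lemma 4.2.** *For all $g,g'\in G$, we have $d_G(g,g')\le\frac12\,\hat d^{\,G}_H(\varphi g,\varphi g')$.*

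*Proof.* Take an $H$-path in $K$ from $\varphi g$ to $\varphi g'$. Follow $\sigma_H$ along its visits to $J*T=H*(J'*T)$. Let $x,y$ be consecutive visits, $\ell$ steps apart.

If $x\to y$ is a jump or a $T$-edge, then $\sigma_H$ does not change. Otherwise $x^{-1}y\in E^\sharp$, and Lemma 4.1 applies. If $\ell\le L$, then $x^{-1}y\in J'*T$, so again $\sigma_H$ does not change. If $\ell>L$, then by (F2) it changes by at most two generators of $H$. Therefore
$$d_G(g,g')=d_H(\varphi g,\varphi g')\le\tfrac2L\,\hat d^{\,K}_H(\varphi g,\varphi g').$$
Now apply Proposition 3.3. ∎

The group for Theorem B is the ascending HNN extension
$$\Gamma=\langle G,t\mid t^{-1}st=\varphi(s)\ \ (s\in\Sigma)\rangle .$$
It is finitely presented. It contains every finitely presented group, so it is not virtually cyclic. Ascending HNN extensions of universal groups were used for homological purposes in [BDM].

### $\Gamma$ is not acylindrically hyperbolic

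We use three facts from [Os, Theorem 1.1 and Section 7].

- A group acting acylindrically on a hyperbolic space has bounded orbits, is virtually cyclic, or is acylindrically hyperbolic.
- An acylindrically hyperbolic group has finite centre.
- In a non-elementary acylindrical action, every infinite normal subgroup contains a loxodromic element.

Let $\Gamma$ act acylindrically on a hyperbolic space. The groups $B_i$ have infinite centre and are not virtually cyclic, so they have bounded orbits. Since $K\subseteq B_1B_2B_1$, so does $K$. Hence so does $G\le tKt^{-1}$.

The kernel of the map $\Gamma\to\mathbb Z$ given by the exponent sum of $t$ is $\bigcup_nt^nGt^{-n}$. This is an infinite normal subgroup with no loxodromic element. So the action is elementary.

### The element $t$ is Morse

Call the left cosets of $G$ in $\Gamma$ *sheets*. They are the vertices of the Bass–Serre tree. Since $gt=t\varphi(g)$, all $t$-edges leaving a given sheet enter the same sheet. The $t^{-1}$-edges at $tg$ and $tg'$ enter the same sheet exactly when $g^{-1}g'\in H$. The $t^{-1}$-edge at $tg$ enters the sheet $G$ exactly when $g\in H$.

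**Lemma 4.3.** *Let $g,g'\in G$. If a path of length $\ell$ from $tg$ to $tg'$ avoids the sheet $G$, then there is an $H$-path in $G$ from $g$ to $g'$ with at most $\ell$ steps.*

*Proof.* We induct on $\ell$. Cutting at the visits to $tG$, we may assume the path is a $tG$-arc. If it is a $\Sigma$-edge, there is nothing to prove.

If it begins with $t^{-1}$, then $g\notin H$. It must return to $tG$ from the sheet it first entered, so $g^{-1}g'\in H$. One jump suffices.

If it begins with $t$, then it ends with $t^{-1}$. Its middle part runs from $t^2\varphi(g)$ to $t^2\varphi(g')$ and avoids $tG$. Translating by $t^{-1}$ and using induction gives $\hat d_H^{\,G}(\varphi g,\varphi g')\le\ell-2$. So $d_G(g,g')\le\ell$ by Lemma 4.2. ∎

Let $\gamma$ be a path of length $\ell$ from $t^m$ to $t^n$, where $m<n$. For $m\le i\le n$, let $s_i$ be the last time that $\gamma$ is in $t^iG$, and write $\gamma(s_i)=t^ig_i$. Because the sheets form a tree, $s_m<\dots<s_n=\ell$. Also $g_n=1$.

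For $i<n$, the part of $\gamma$ from time $s_i+1$ to time $s_{i+1}$ avoids $t^iG$. It runs from $t^{i+1}\varphi(g_i)$ to $t^{i+1}g_{i+1}$. Lemma 4.3 gives an $H$-path from $\varphi(g_i)$ to $g_{i+1}$, which we continue to $1$ along a geodesic of $G$. By Lemma 4.2,
$$|g_i|_G\le\tfrac12\big(s_{i+1}-s_i+|g_{i+1}|_G\big).$$
Summing over $i$ gives
$$\sum_{i=m}^{n}|g_i|_G\le\ell .$$

The map $\Gamma\to\mathbb Z$ shows that $d(t^i,t^j)=|i-j|$. Suppose now that $\gamma$ is a $D$-detour for $\langle t\rangle$. For $m+2D\le i\le n-2D$, every vertex of $\gamma$ is at distance at least $D$ from $t^i$, so $|g_i|_G\ge D$. Hence $n-m\le\ell/D+4D$. By Lemma 2.1, $t$ is Morse. This proves Theorem B. ∎

## 5. Separating boundary components

We adapt an argument of Fioravanti and Karrer [FK], see also [CKR], to groups and edge groups that may be infinitely generated.

Let $G$ be any finitely generated group. We use the convention of [KMZ], under which subsegments of $N$-Morse geodesics are $N$-Morse. Let $\mathcal R_N$ be the compact space of $N$-Morse geodesic rays from $1$. A subset of $\partial_*G$ is closed exactly when its preimage in every $\mathcal R_N$ is closed.

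Call $E\le G$ *negligible* if, for all $N$ and $r$, the $N$-Morse geodesic segments with both endpoints within distance $r$ of $E$ have bounded length. The same bound then holds for every coset $aE$. Subgroups of negligible groups are negligible.

**Lemma 5.1.** *If $W\times\langle z\rangle\cong W\times\mathbb Z$ is a finitely generated undistorted subgroup of $G$, then $W$ is negligible.*

*Proof.* Let $w,w'\in W$ and $n=d_W(w,w')$. Consider a geodesic of $W$ from $w$ to $w'$, and the three-sided path through $wz^n$ and $w'z^n$. Both are quasi-geodesics in $G$ with uniform constants. If an $N$-Morse geodesic has its endpoints within $r$ of $w$ and $w'$, then both paths are at Hausdorff distance from it bounded in terms of $N$ and $r$. This bounds $d(wz^n,W)$, and hence $n$. ∎

Call $A\le G$ *isolated* if the following hold.

- **(I1)** For each $N$ there is $r$ such that every ray in $\mathcal R_N$ ending in $\Lambda(A)$ lies in the $r$-neighbourhood of $A$.
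- **(I2)** $\Lambda(A)$ is a union of connected components of $\partial_*G$.
- **(I3)** $g\Lambda(A)\cap\Lambda(A)=\emptyset$ for all $g\notin A$.

The group $G$ itself is isolated. By (I3), an isolated subgroup $A$ contains the stabiliser of every component in $\Lambda(A)$.

**Lemma 5.2.** *If $A=A'*_EB$ is isolated and $E$ is negligible, then $A'$ is isolated.*

*Proof.* Let $\beta\subseteq A$ be the branch over a coset $aE\subseteq A'$. Only finitely many elements of $A$ have length at most $s$ in $G$. Writing each as a product of elements of $A'\cup B$ and using (F1), we obtain:

> (†) For every $s$ there is $s'$, independent of $\beta$, such that if $x\in\beta$, $y\in A\setminus\beta$ and $d(x,y)\le s$, then $d(x,aE)\le s'$.

Since $E$ is negligible, $d(\gamma(n),aE)\to\infty$ as $n\to\infty$, uniformly for $\gamma\in\mathcal R_N$. With (†), this shows that $\Lambda(\beta)$ and $\Lambda(A\setminus\beta)$ are disjoint.

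Fix $N$, and take $r$ from (I1). The preimage of $\Lambda(A)$ in $\mathcal R_N$ is the closed set of rays lying within $r$ of $A$. For such a ray $\gamma$, choose $a_n\in A$ within $r$ of $\gamma(n)$, with $a_0=1$. By (†), there is $n_0=n_0(N,\beta)$ such that $a_n\in\beta$ either for all $n\ge n_0$ or for no $n\geq n_0$. So $\gamma$ ends in $\Lambda(\beta)$ or in $\Lambda(A\setminus\beta)$, and the vertex $\gamma(n_0)$ determines which. Thus
$$\Lambda(A)=\Lambda(\beta)\sqcup\Lambda(A\setminus\beta)$$
is a partition into closed sets.

Suppose $\gamma$ ends in none of the sets $\Lambda(\beta)$. Then every maximal run of consecutive $a_n$ in one branch is finite. By (†), both ends of the run are uniformly close to the same coset $aE\subseteq A'$. Negligibility bounds the length of the run in terms of $N$. So $\gamma$ lies within a distance of $A'$ that depends only on $N$.

Since $A'\subseteq A\setminus\beta$ for every $\beta$, this proves (I1) for $A'$. It also shows that $\Lambda(A')=\Lambda(A)\setminus\bigcup_\beta\Lambda(\beta)$. The closed partitions above then give (I2). For (I3), note that if $g\in A\setminus A'$, then $gA'$ lies in a single branch. If $g\notin A$, use (I3) for $A$. ∎

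**Proof of Theorem A(2).** The groups $B_i$ are retracts of $G$. By Lemma 5.1, $M$ and $V$ are negligible, and so is $E\le V$. Apply Lemma 5.2 along the chain
$$G\ \ge\ B_1*_VR\ \ge\ R\ \ge\ P\ \ge\ K,$$
whose edge groups are $M$, $V$, $E$ and $1$. It follows that $K$ is isolated. The inclusion of a Morse subgroup induces a homeomorphism $\partial_*K\to\Lambda(K)$ [Tr]. ∎

## 6. Proof of Theorem C

We construct a recursively presented example and then apply Theorem A. The example has an infinite chain of splittings, in the spirit of [BF2].

### A chain of free groups

Let $Y=\langle h\rangle*F_1*F_2$, where $F_\epsilon=F(b_\epsilon,c_\epsilon)$ for $\epsilon=1,2$. Name the five basis letters $s_1,\dots,s_5$. Stallings folding shows that the five words $b_\epsilon^kc_\epsilon^{6-k}$, $1\le k\le5$, freely generate a subgroup $F_\epsilon'\le F_\epsilon$. Define an injective endomorphism of $Y$ by
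$$\psi(s_k)=b_1^kc_1^{6-k}\,b_2^kc_2^{6-k}.$$
Then $F_1'*F_2'=\psi(Y)*F'_\epsilon$ for either $\epsilon$. Put
$$h_i=\psi^i(h),\qquad F_{i,\epsilon}=\psi^i(F_\epsilon),\qquad F'_{i,\epsilon}=\psi^i(F'_\epsilon),\qquad Y_i=\langle h_0,\dots,h_{i-1},\psi^i(Y)\rangle.$$
For $i\ge1$, put $\omega_i=[h_0,h_i]$. The word $h_i$ is positive of length $12^i$, and for $i\ge1$ it does not contain the letter $h$. Every $Y_i$ contains every $h_j$.

By induction, $Y_i=F(h_0,\dots,h_i)*F_{i,1}*F_{i,2}$. Its subgroup
$$Y_i'=F(h_0,\dots,h_i)*F'_{i,1}*F'_{i,2}$$
equals $Y_{i+1}*F'_{i,\epsilon}$ for either $\epsilon$. Hence
$$Y_i=F_{i,1}*_{F'_{i,1}}\big(Y_{i+1}*F'_{i,1}\big)*_{F'_{i,2}}F_{i,2}.\tag{6.1}$$

**Lemma 6.1.** *No non-trivial element of $Y_{i+1}$ is conjugate in $Y$ into $F_{i,\epsilon}$. For distinct $j,n\ge1$, no non-trivial power of $\omega_j$ is conjugate in $Y$ into $\langle h_0,h_n\rangle$.*

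*Proof.* Use the three-factor decompositions of $Y_i$ and $Y_i'$. A non-trivial element of $Y_{i+1}$ is not conjugate in $Y_i'=Y_{i+1}*F'_{i,\epsilon}$ into $F'_{i,\epsilon}$. So it is conjugate in $Y_i'$ either into $F(h_0,\dots,h_i)$, or to a cyclically reduced word with at least two syllables. Such a word is also cyclically reduced in $Y_i$.

The conjugacy theorem for free products now gives two conclusions. First, the element is not conjugate in $Y_i$ into $F_{i,\epsilon}$. Second, two elements of $Y_{i+1}$ that are conjugate in $Y_i$ are conjugate in $Y_i'$, and hence in its retract $Y_{i+1}$.

By induction, elements of $Y_i$ that are conjugate in $Y$ are conjugate in $Y_i$. The first claim follows. The second follows because $h_0,h_j,h_n$ are part of a basis of $Y_i$ for large $i$. ∎

### The group

Let $J$ be the star of groups with centre $Y$ and the following leaves, which we say have *level* $i$:

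- $F_{i,\epsilon}\times\langle\zeta_{i,\epsilon}\rangle\cong F_{i,\epsilon}\times\mathbb Z$, attached along $F_{i,\epsilon}$, for $i\ge0$;
- $F(v_i,v_i')$, attached by identifying $[v_i,v_i']$ with $\omega_i$, for $i\ge1$.

Each $A_n=\langle h_0,h_n,v_n,v_n'\rangle$ is a closed surface group of genus two.

Let $S_0$ be the basis of $Y$. Recursively assign the new letters to distinct terms of a sequence $k_1,k_2,\dots$, giving letters of level $i$ indices at least
$$\lambda_i=(i+12)^{12^i}.$$
Let the remaining $k_j$ be trivial. Put $K=J^\sharp$, as in Section 4. By (F1), (F2) and Lemma 4.1:

> **(6.2)** A $(J*T)$-arc of length $\ell$ in $K$ changes $\sigma_J$ by at most two letters from $S_0^{\pm1}\cup\{k_j^{\pm1}:j\le\ell\}$.

Any leaf can be retracted into $Y$, by $\zeta_{i,\epsilon}\mapsto1$ or by $v_i\mapsto h_0$, $v_i'\mapsto h_i$. These maps send a letter $k_j$ to a word of length at most $j$. With (6.2), this shows that the subgroup generated by $Y$ and any finitely many leaves is undistorted in $K$.

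The natural map $\langle Y,\zeta_{i,\epsilon}\rangle\to Y\times\mathbb Z$ then shows that $F_{i,\epsilon}\times\mathbb Z$ is undistorted in $K$. By Lemma 5.1, each $F_{i,\epsilon}$ is negligible in $K$. So is $E^\sharp$, because $T'$ is a retract of $K$.

Let $Z_0$ be the vertex set of the convex hull of $\langle h_1,h_2,\dots\rangle$ in the Cayley tree of $Y$.

**Lemma 6.2.** *The set $Z_0$ and each subgroup $A_n$ are Morse in $K$.*

*Proof.* If $Z=Z_0$, put $Y^*=Y$. If $Z=A_n$, put
$$Y^*=\langle Y,v_n,v_n'\rangle=Y*_{\langle h_0,h_n\rangle}A_n.$$
In the second case $Y^*$ is hyperbolic by [BF1], as it is an amalgam of free groups along a cyclic subgroup that is malnormal in $F(v_n,v_n')$. Its retract $Y$ is quasiconvex, and hence so is $\langle h_0,h_n\rangle$. A vertex group of a splitting of a hyperbolic group over a quasiconvex subgroup is quasiconvex, so $A_n$ is quasiconvex.

In both cases, let $\operatorname{pr}:Y^*\to Z$ be a nearest-point projection. View $J$ as a star with centre $Y^*$. Constants below may depend on $Z$.

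*Claim.* There is $C$ such that $\operatorname{diam}\operatorname{pr}(yE')\le C^{12^i}$ for every $y\in Y^*$ and every edge group $E'$ of level $i$ in this star.

Suppose first that $Z=Z_0$ and $E'=\langle\omega_i\rangle$. The tree $Z_0$ has no $h$-edge, whereas every segment of length greater than $12^i$ on the axis of $\omega_i$ has one. The claim follows in this case.

In the other cases, put $A=Y_{i+1}$ if $Z=Z_0$, and $A=A_n$ if $Z=A_n$. By Lemma 6.1, $A$ meets every $Y^*$-conjugate of $E'$ trivially. For $A=A_n$, this uses that an element of $Y$ conjugate in $Y^*$ into $A_n$ is conjugate in $Y$ into $\langle h_0,h_n\rangle$.

For some $\kappa=O(12^i)$, the group $E'$ is $\kappa$-quasiconvex and $Z$ lies within $\kappa$ of $A$. Suppose two points of $yE'$ have projections at distance $\ell$. A geodesic between them has at least $\ell-O(1)$ vertices within $O(\kappa)$ of both $A$ and $yE'$. To each such vertex $w$, assign elements $r,r'$ of length $O(\kappa)$ with $wr\in A$ and $wr'\in yE'$. If distinct vertices $w,w'$ had the same pair $(r,r')$, then $w'w^{-1}$ would be a non-trivial element of $A\cap yE'y^{-1}$. So $\ell$ is at most exponential in $\kappa$, which proves the claim.

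Let $\rho:J\to Y^*$ be a branch projection. By the claim and the choice of $\lambda_i$, there is $C'$ such that right multiplication by $k_j^{\pm1}$ moves $\operatorname{pr}\circ\rho$ by at most $C'\sqrt j$. Right multiplication by a letter of $S_0^{\pm1}$ moves it by at most $C'$.

We apply Lemma 2.2 in $K$ to
$$\pi=\operatorname{pr}\circ\rho\circ\sigma_J:J*T\to Z.$$
Condition (a) follows from (6.2).

For (b), let $x,y\in J*T$ with $d_K(x,y)\le L$. We may assume $\sigma_Jx\ne\sigma_Jy$. By (6.2), these two points are joined by a walk with at most $2L$ letters from $S_0^{\pm1}\cup\{k_j^{\pm1}:j\le L\}$. By (F2), the whole walk lies within a distance of $x$ bounded in terms of $L$.

If the walk misses $Y^*$, then $\pi x=\pi y$. Otherwise, let $w,w'$ be its first and last points in $Y^*$. The map $\rho$ is constant before $w$ and after $w'$. So $\pi x$ and $\pi y$ are within $C'\sqrt L$ of $\operatorname{pr}w$ and $\operatorname{pr}w'$, respectively. The distance $d_{Y^*}(w,w')$ is bounded in terms of $L$. When $d_K(x,Z)$ is large enough, a geodesic of $Y^*$ from $w$ to $w'$ therefore stays far from $Z$. Hyperbolicity then bounds $d(\operatorname{pr}w,\operatorname{pr}w')$ independently of $L$. This proves (b). ∎

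In each case $Y^*$ is hyperbolic and undistorted in $K$. So Lemma 6.2 and the Morse lemma in $Y^*$ show that geodesics of $Y^*$ between points of $Z$ are uniformly Morse quasi-geodesics in $K$. Hence the Gromov boundary of $Z$ maps continuously and injectively into $\partial_*K$.

### The component

Let $C$ be the component of $\partial_*K$ containing $h_0^{+\infty}$. Every circle $\Lambda(A_n)$ contains this point. So $C$ contains all these circles, and in particular all the points $h_n^{\pm\infty}$.

Put $p_i=\psi^i(b_1)$. Every $\psi(s_k)$ is a positive word beginning with $b_1$. Hence $p_i$ is a prefix of $p_{i+1}$, and of $h_n$ for $n>i$. The $p_i$ therefore lie on a ray in $Z_0$ with endpoint $\xi=\lim_n h_n^{+\infty}$. Components are closed, so $\xi\in C$.

Let $J_i$ be generated by $Y_i$, all the letters $v_j,v_j'$, and the letters $\zeta_{j,\epsilon}$ with $j\ge i$. It is the star with centre $Y_i$ and the corresponding leaves. We have $J_0=J$, and (6.1) gives
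$$J_i=(F_{i,1}\times\mathbb Z)*_{F'_{i,1}}\big(J_{i+1}*F'_{i,1}\big)*_{F'_{i,2}}(F_{i,2}\times\mathbb Z).$$
By Lemma 5.2, the subgroups $J*T$, $J$, and then all the $J_i$ are isolated in $K$. Each $\Lambda(J_i)$ contains $h_0^{+\infty}$. Hence $\operatorname{Stab}C\le J_i$ for every $i$.

The retraction $J\to Y$ shows that $J_{i+1}\cap Y=Y_{i+1}$. For $j>i$ we have $p_j\in Y_{i+1}$, whereas $p_i\in F_{i,1}$ is not in $Y_{i+1}$, by Lemma 6.1. Therefore
$$p_jp_i^{-1}\notin\operatorname{Stab}C\qquad(i<j).\tag{6.3}$$

Now embed $K$ in a finitely presented group $G$ by Theorem A. Then $C$ is a component of $\partial_*G$ with the same stabiliser.

By (6.3), the $p_i$ lie in distinct right cosets of $\operatorname{Stab}C$. So $d_G(p_i,\operatorname{Stab}C)\to\infty$. The $p_i$ lie on a Morse quasi-geodesic ray ending at $\xi$. Thus $\xi\in C\setminus\Lambda(\operatorname{Stab}C)$.

Finally, the line in $Z_0$ from $h_1^{-\infty}$ to $\xi$ has both endpoints in $C$ and passes through every $p_i$. Its translates by the $p_i^{-1}$ pass through $1$ and are uniformly Morse. A subsequence converges to a Morse line, so the two endpoints converge to distinct points. These endpoints lie in the components $p_i^{-1}C$, which are distinct by (6.3). Hence $G\cdot C$ is not point-convergent. This proves Theorem C. ∎

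## References

- [AZ] C. Abbott, S. Zbinden, *Connections between the topology of the Morse boundary, the Morse local-to-global property and acylindrical hyperbolicity*, arXiv:2605.11126.
- [BDM] G. Baumslag, E. Dyer, C. F. Miller III, *On the integral homology of finitely presented groups*, Topology 22 (1983).
- [BF1] M. Bestvina, M. Feighn, *A combination theorem for negatively curved groups*, J. Differential Geom. 35 (1992).
- [BF2] M. Bestvina, M. Feighn, *A counterexample to generalized accessibility*, in Arboreal Group Theory, Springer, 1991.
- [Co] M. Cordes, *Morse boundaries of proper geodesic metric spaces*, Groups Geom. Dyn. 11 (2017).
- [CKR] M. Cordes, A. Karrer, K. Ruane, *Morse accessibility with applications to Coxeter groups*, with an appendix by V. He and A. Karrer, arXiv:2611.05332.
- [DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).
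- [DMS] C. Druţu, S. Mozes, M. Sapir, *Divergence in lattices in semisimple Lie groups and graphs of groups*, Trans. Amer. Math. Soc. 362 (2010).
- [FK] E. Fioravanti, A. Karrer, *Connected components of Morse boundaries of graphs of groups*, Pacific J. Math. 317 (2022).
- [Hi] G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. London Ser. A 262 (1961).
- [KMZ] A. Karrer, B. Miraftab, S. Zbinden, *Subgroups arising from connected components in the Morse boundary*, arXiv:2403.03939.
- [Ol] A. Yu. Olshanskii, *On subgroup distortion in finitely presented groups*, Sb. Math. 188 (1997).
- [OOS] A. Yu. Olshanskii, D. Osin, M. Sapir, *Lacunary hyperbolic groups*, Geom. Topol. 13 (2009).
- [Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
- [Si] A. Sisto, *Quasi-convexity of hyperbolically embedded subgroups*, Math. Z. 283 (2016).
- [Tr] H. C. Tran, *On strongly quasiconvex subgroups*, Geom. Topol. 23 (2019).
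- [Wa] F. Wagner, *Malnormal subgroups of finitely presented groups*, arXiv:2404.00841.
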